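\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cF}{{\cal F}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\tm}{\tau_{max}}

\begin{document}

\begin{center}
{\LARGE\bf The baryonic branch of the Klebanov-Strassler model with massive dynamical flavors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
On the baryonic branch of the Klebanov-Strassler theory, supergravity duals with unquenched D7-brane flavors have been available only at the $\mathbb Z_2$-symmetric point. We construct them on the whole branch. The flavor branes are smeared, have arbitrary complex masses and may carry quantized abelian flux. Their backreaction is treated exactly in $N_f$ and in the baryonic modulus $U$. The supersymmetry conditions, the Bianchi identities and the nonlinear $\kappa$-symmetry equation reduce to two first order ordinary differential equations. We prove that, at fixed UV data, these have exactly one admissible solution for each $U$. It is smooth at the tip of the conifold for generic masses, light or heavy. The family contains the background of Bigazzi, Cotrone, Paredes and Ramallo at $U=0$ and that of Butti et al.\ at $N_f=0$. For flavor branes without quantized flux we also prove that the string tension increases, and the constituent quark masses decrease, as $|U|$ grows.
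\end{abstract}

\section{Introduction}

A supersymmetric gauge theory usually has a continuum of vacua. When dynamical quarks are added, one would like to know which of these vacua survive and how their physics is changed by the quark loops. At strong coupling the question can be asked in a dual string background, provided the backreaction of the flavor branes can be computed at a generic point of the moduli space.

The Klebanov-Strassler (KS) theory \cite{ks} is the standard confining example. It has a baryonic branch, labelled (up to a Goldstone phase) by a real modulus $U$. The KS solution describes the point $U=0$, where a $\mathbb Z_2$ symmetry is unbroken. The other points are dual to the backgrounds of Butti, Gra\~na, Minasian, Petrini and Zaffaroni (BGMPZ) \cite{bgmpz}, see also \cite{ghk,dks}. There the internal metric is not conformally K\"ahler and the three-form flux is not imaginary self-dual.

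Non-chiral flavors are introduced by the D7-branes of \cite{kuper}. Their backreaction at $U=0$ was obtained for massless quarks in \cite{bccnr}. Bigazzi, Cotrone, Paredes and Ramallo \cite{bcpr} then found the IR regular solution for massive quarks, with a common modulus of the mass and a uniformly distributed phase (see also \cite{cgr}). For $U\neq0$, to our knowledge, D7-branes have been treated only as probes. Dymarsky \cite{dym} showed that a probe stays supersymmetric if it carries a gauge field obeying a nonlinear equation, and he pointed out that the backreacted solution was missing. Benini and Dymarsky \cite{bd} added quantized flux to the probes, thus describing Higgs vacua, and computed the backreaction in the Klebanov-Tseytlin regime (see \cite{benini} for chiral flavors). The BGMPZ backgrounds have also been coupled to smeared D5-branes \cite{gmnp,tale}. Those solutions have $F_1=0$, so they contain no D7-branes and do not reduce to \cite{bccnr,bcpr} in any limit.

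In this paper we extend the solution of \cite{bcpr} to every $U$, to an arbitrary distribution of complex masses and to nonzero quantized worldvolume fluxes. We use the same approximation as \cite{bcpr}, namely type IIB supergravity coupled to the Dirac-Born-Infeld (DBI) and Wess-Zumino actions of smeared branes \cite{smear}. There is no expansion in $U$ or in $N_f$. All the fields are given in terms of two functions which obey the first order system (\ref{master}). For $U\ne0$ we do not integrate this system in closed form, which has not been done for the BGMPZ family either. Existence, uniqueness and regularity are instead proved analytically.

\subsection{Method and plan of the paper}

At $U\neq0$ the D7-branes carry a gauge field which depends nonlinearly on the metric, and this field in turn sources the metric and the fluxes. The bulk and worldvolume problems must therefore be solved together.

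Our starting point is the ``rotation'' of \cite{mm,mpz,gmnp}, which produces the BGMPZ backgrounds from a fivebrane geometry by means of a constant parameter. We show that this parameter can be promoted to a function, sourced linearly by the D7-branes. In the same variables $\kappa$-symmetry becomes a Monge-Amp\`ere equation on each brane. For the embeddings of \cite{kuper} this equation has an algebraic solution, as in the probe analysis of \cite{dym,bd}, and the solution can be written before the background is known. This closes the system.

Section \ref{branes} describes the flavor branes and their smeared charge densities. Section \ref{back} contains the main result: the background is given in section \ref{sol} and its regularity is established in section \ref{reg}. In section \ref{phys} we compare different points of the branch, and we conclude in section \ref{disc}. The appendices contain the exterior calculus, the verification of the ten dimensional equations and the comparison with known solutions.

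\section{Magnetized D7-branes on the deformed conifold}
\label{branes}

We write the deformed conifold $X$ as $\sum_{j=1}^4w_j^2=1$, with radial coordinate $\cosh\tau=\sum_j|w_j|^2$ and holomorphic volume form $\Omega_0\propto dw_1\wedge dw_2\wedge dw_3/w_4$. The deformation parameter $\epsilon$ will enter through the normalization of $\Omega_0$. A dot denotes $d/d\tau$, $d^c=i(\bar\partial-\partial)$, and powers of forms are wedge powers.

Let $g=d^c\tau$, which is the usual one-form $g^5$. The $SO(4)$-invariant real $(1,1)$-forms are spanned by
\be
\nu=d\tau\wedge g\,,\qquad \sigma=dg\,,\qquad
\beta=\frac{2i}{\sinh^2\tau}\,\epsilon_{abcd}\,w_a\bar w_b\,dw_c\wedge d\bar w_d\,.
\label{forms}
\ee
Reflections in $O(4)$ preserve $\nu$ and $\sigma$ and change the sign of $\beta$. The form $Y\nu+P\sigma+Q\beta$ is positive if and only if $Y>0$ and $P>|Q|$. In appendix \ref{calc} we derive the identities
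\begin{gather}
\sigma\wedge\beta=0\,,\qquad \beta^2=-\sigma^2\,,\qquad \nu\wedge d\beta=0\,,\qquad
i\Omega_0\wedge\bar\Omega_0\propto\sinh^2\tau\;\nu\wedge\sigma^2\,,\label{id1}\\
dd^c(Q\beta)=\Big(\ddot Q-\frac{2Q}{\sinh^2\tau}\Big)\,\nu\wedge\beta\,,\label{id2}
\end{gather}
where $Q$ is any function of $\tau$.

\subsection{The embeddings and their flux}

The representative D7-brane wraps the surface $\Sigma=\{w_4=m\}$, which is smooth for $m\neq\pm1$. In the notation of \cite{bcpr}, $m=-i\hat\mu/\epsilon$. We parameterize the mass as
\be
m=\cosh\frac{\tau_m+i\xi}{2}\,,\qquad \tau_m\ge0\,.
\ee
The brane extends over $\tau\geq\tau_m$. It reaches the tip only if $m$ lies on the real segment $[-1,1]$.

The surface $\Sigma$ has one two-cycle. It carries a smooth closed $(1,1)$-form $\eta$ with period $4\pi$, given in (\ref{eta}). Thus $n$ units of worldvolume flux correspond to the class of $\pi\alpha' n\,\eta$. On $\Sigma$ one has (appendix \ref{calc})
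\be
\nu\wedge\beta=\nu\wedge\eta=\sigma\wedge\eta=0\,,\qquad
(\pi\alpha' n\,\eta)^2=-d\big(r^2\,g\wedge\sigma\big)\,,
\label{onSigma}
\ee
where
\be
r(\tau)=\frac{\pi\alpha' n}{2}\,\frac{\sinh\tau}{\cosh\tau-\cos\xi}\,.
\label{r}
\ee

\subsection{The smeared charge densities}

Let $\delta_\Sigma$ be the positive $(1,1)$-current dual to $\Sigma$, and let $\langle\,\cdot\,\rangle$ be the average over $SO(4)$. The densities of D7 charge and of flux-induced D5 charge are computed in appendix \ref{calc}:
\be
\langle\delta_\Sigma\rangle=\frac1{4\pi}\,d\big(N g\big)\,,\qquad
\langle\delta_\Sigma\wedge\eta\rangle=\frac{\sinh\tau_m}{8\pi\sinh\tau}\,\Theta(\tau-\tau_m)\;\nu\wedge\beta\,.
\label{dens}
\ee
Here $\Theta$ is the step function and
\be
N(\tau)=\frac{(\cosh\tau-\cosh\tau_m)(\cosh\tau-\cos\xi)}{\sinh^2\tau}\;\Theta(\tau-\tau_m)\,.
\label{N}
\ee
The function $N$ already appears in eq.\ (42) of \cite{dym}.

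We take $N_f$ flavors with masses $m_i$ and fluxes $n_i\in\mathbb Z$, each smeared over its $SO(4)$ orbit. The corresponding quantities are called $\tau_i,\xi_i,N_i,r_i$. In the Veneziano limit $\sum_i$ may be read as an integral over any distribution of $(m_i,n_i)$ with bounded support. We assume that the branes with $n_i\ne0$ stay a finite distance away from the tip. The running number of flavors is
\be
N_f(\tau)=\sum_iN_i(\tau)\equiv 4\pi\,a(\tau)\,.
\ee

The setup of \cite{bcpr} has $n_i=0$ and $|m_i|=\mu$, with a uniform phase. Since $N$ is the positive part of $1-2\mu^2[\cosh\tau-\cos(2\arg m)]/\sinh^2\tau$, the average over the phase gives
\be
\frac{N_f(\tau)}{N_f}=\frac\gamma\pi+\frac{2\mu^2}{\pi}\,\frac{\sin\gamma-\gamma\cosh\tau}{\sinh^2\tau}\,,\qquad
\sin^2\frac\gamma2=\frac{\sinh^2\frac\tau2\,\big(\cosh^2\frac\tau2-\mu^2\big)}{\mu^2}\,.
\label{ring}
\ee
Here $\gamma\in[0,\pi]$, and we set $\gamma=0$ or $\gamma=\pi$ when the last expression is negative or larger than one. This is the profile of \cite{bcpr}, written without elliptic integrals.

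\section{The backreacted baryonic branch}
\label{back}

\subsection{The ansatz}
\label{ans}

We work in the string frame with $g_s=1$. The construction rests on the following statement, which assumes no isometry and is proved in appendix \ref{susy}.

Consider a complex threefold with holomorphic volume form $\Omega_0$ and smooth divisors $\Sigma_i$, each with a K\"ahler form $f_i$. Suppose that a positive $(1,1)$-form $\omega$ and two functions $\phi$, $u$ satisfy
\begin{gather}
d\big(e^{2\phi}\omega^2\big)=0\,,\qquad \frac16\,e^{4\phi}\omega^3=\frac i8\,\Omega_0\wedge\bar\Omega_0\,,\label{S1}\\
f_i^2=e^{2\phi}\omega^2\big|_{\Sigma_i}\,,\label{S2}\\
dd^c\omega=-\sum_i\delta_{\Sigma_i}\wedge f_i\,,\qquad dd^cu=-\sum_i\delta_{\Sigma_i}\,,\label{S3}
\end{gather}
where the sources may be smeared. Choose a real constant $U\neq0$ and define $h$ by
\be
e^{-2\phi}=u^2+U^2h\,.
\label{dil}
\ee
Let the metric be $ds^2=h^{-1/2}dx_{1,3}^2+ds_6^2$, with $J$ the fundamental form of $ds_6^2$. Let $\phi$ be the dilaton and $\cF_i$ the gauge invariant worldvolume flux, and set
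\begin{gather}
J=h^{1/2}e^{2\phi}\,\omega\,,\qquad B=\frac uU\,e^{2\phi}\omega\,,\qquad \cF_i=B-\frac{f_i}U\,,\nonumber\\
F_1=-d^cu\,,\qquad F_3=\frac1U\,d^c\omega+B\wedge F_1\,,\label{fields}\\
F_5=\frac12\,e^{4\phi}\,(u\,d^ch-h\,d^cu)\wedge\omega^2+{\rm Hodge\ dual}\,.\nonumber
\end{gather}
\emph{Wherever $h>0$, this configuration preserves four supercharges, the D7-branes are $\kappa$-symmetric, and all the equations of motion of supergravity plus branes are satisfied.}

Without branes, the equations for $\omega$ and $\phi$ are the torsional equations of \cite{strom}. If moreover $u$ is constant, (\ref{fields}) is the rotation of \cite{mm,mpz,gmnp}.

On the deformed conifold we take $\phi$ and $u$ to depend only on $\tau$, and
\be
\omega=Y\nu+P\sigma+UQ\,\beta\,,\qquad f_i=d(k_i\,g)-\pi\alpha' U n_i\,\eta\,,
\label{ansatz}
\ee
with radial functions $Y,P,Q,k_i$. This is the most general invariant $\omega$. The second term of $f_i$ gives $\cF_i-B$ the quantized period $4\pi^2\alpha' n_i$.

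\subsection{The BPS equations}

We trade $P$ and $\phi$ for two positive functions $k$ and $p$, defined by
\be
P=p\,k\,,\qquad e^{-2\phi}=p^2-\frac{U^2Q^2}{k^2}\,.
\label{kp}
\ee
By (\ref{id1}),
\be
e^{2\phi}\omega^2=k^2\sigma^2+2e^{2\phi}Y\,\nu\wedge(P\sigma+UQ\beta)\,,\qquad
e^{4\phi}\omega^3=3e^{2\phi}Yk^2\,\nu\wedge\sigma^2\,.
\ee
The first form is closed if and only if $k\dot k=e^{2\phi}YP$. Hence (\ref{S1}) is equivalent to
\be
e^{2\phi}Y=\frac{\lambda\sinh^2\tau}{k^2}\,,\qquad
\dot k=\frac{\lambda\,p\,\sinh^2\tau}{k^2}\,,\qquad \lambda\equiv\frac{\epsilon^4}{96}\,,
\label{Yk}
\ee
where the constant $\epsilon>0$ is the normalization of $\Omega_0$.

We turn to $\kappa$-symmetry. From (\ref{onSigma}) we have, on $\Sigma_i$,
\be
e^{2\phi}\omega^2=d\big(k^2g\wedge\sigma\big)\,,\qquad f_i^2=d\big((k_i^2-U^2r_i^2)\,g\wedge\sigma\big)\,.
\ee
Therefore (\ref{S2}) is solved, for any background, by
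\be
k_i=\sqrt{k^2+U^2r_i^2}\,.
\label{ki}
\ee
An integration constant would add a multiple of $1/N_i$ to $k_i^2$ and make $f_i$ singular at the end of the brane. The form $f_i$ is definite because $f_i^2>0$. It is positive because $f_i\wedge\nu=k_i\,\sigma\wedge\nu>0$.

It remains to impose (\ref{S3}). By (\ref{dens}) the second equation is $\dot u=-a$, so
\be
u(\tau)=u_0-\int_0^\tau a\,d\tau'\,.
\label{u}
\ee
We take $u_0>0$ and call $\tau_0$ the zero of $u$. At $U=0$ this is the Landau pole of \cite{bcpr}.

For the first equation we write $\omega=d(Pg)+(Y-\dot P)\nu+UQ\beta$. For any radial function $S$ one has $d^c(S\nu)=-S\,g\wedge\sigma$, and moreover $d(N_ig)\wedge d(k_ig)=d(N_ik_i\,g\wedge\sigma)$. The parts which are even and odd under reflections then give
\begin{gather}
Y-\dot P=\frac1{4\pi}\sum_iN_i\,k_i\,,\label{even}\\
\ddot Q-\frac{2Q}{\sinh^2\tau}=\frac{\alpha'}8\sum_in_i\,\frac{\sinh\tau_i}{\sinh\tau}\,\Theta(\tau-\tau_i)\,.\label{odd}
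\end{gather}

\subsection{The solution}
\label{sol}

The homogeneous solutions of (\ref{odd}) are $\coth\tau$, which is singular at the tip, and $\tau\coth\tau-1$. The regular solution is
\be
Q=\frac{\alpha'M}4(\tau\coth\tau-1)
+\frac{\alpha'}8\sum_in_i\,\Theta(\tau-\tau_i)\Big[(\tau-\tau_i)\coth\tau-1+\frac{\sinh\tau_i}{\sinh\tau}\Big]\,,
\label{Q}
\ee
where $M>0$ is the number of units of $F_3$ flux through the $S^3$ at the tip. The bracket and its first derivative vanish at $\tau_i$. Notice that neither $u$ nor $Q$ depends on $U$.

From (\ref{kp}) and (\ref{Yk}) we get $Y=p\dot k-\lambda U^2Q^2\sinh^2\tau/k^4$. Equation (\ref{even}) thus becomes
\be
\dot p=-\frac1{4\pi}\sum_iN_i\,\frac{k_i}k-\frac{\lambda U^2Q^2\sinh^2\tau}{k^5}\,.
\label{pdot}
\ee
Setting $p=u+U^2v$, we are left with the system
\be
\boxed{\;\dot k=\frac{\lambda\,(u+U^2v)\sinh^2\tau}{k^2}\,,\qquad
\dot v=-\frac{\lambda\,Q^2\sinh^2\tau}{k^5}-T\;}
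\label{master}
\ee
where
\be
T=\frac1{4\pi}\sum_i\frac{N_i\,r_i^2}{k\,(k+k_i)}
\ee
vanishes if all the $n_i$ do. The warp factor needs no further integration, since (\ref{dil}) and (\ref{kp}) give
\be
h=(u+p)\,v-\frac{Q^2}{k^2}\,.
\label{h}
\ee

In terms of the standard one-forms $g^1,\dots,g^5$ (appendix \ref{calc}) the metric is
\begin{align}
ds^2={}&h^{-1/2}dx_{1,3}^2+h^{1/2}\,\frac{\lambda\sinh^2\tau}{k^2}\,\big(d\tau^2+(g^5)^2\big)\nonumber\\
&+h^{1/2}e^{2\phi}\,pk\Big[\tanh\frac\tau2\,\big((g^1)^2+(g^2)^2\big)+\coth\frac\tau2\,\big((g^3)^2+(g^4)^2\big)\Big]\nonumber\\
&-2\,h^{1/2}e^{2\phi}\,UQ\,\big(g^1g^3+g^2g^4\big)\,,
\label{metric}
\end{align}
with the dilaton given by (\ref{dil}). The pole of $B$ at $U=0$ is pure gauge. In terms of $B_2=B-d(kg)/U$, the forms (\ref{fields}) read
\begin{align}
B_2&=u\,e^{2\phi}Q\,\beta+U\Big[e^{2\phi}(uv-h)\,k\,\sigma-\frac{\lambda\,v\sinh^2\tau}{k^2}\,\nu\Big]\,,\nonumber\\
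F_1&=a\,g\,,\qquad F_3=d^c(Q\beta)+F_1\wedge B_2-U\,k\,T\,g\wedge\sigma\,,\nonumber\\
F_5&=\frac12\,e^{2\phi}k^2\,(u\dot h+ah)\,g\wedge\sigma^2+{\rm Hodge\ dual}\,,\label{fluxes}\\
\cF_i&=B_2+\pi\alpha' n_i\,\eta-U\,d\Big(\frac{r_i^2}{k+k_i}\,g\Big)\,.\nonumber
\end{align}
Equations (\ref{master})--(\ref{fluxes}) are regular at $U=0$, so by continuity they give a solution there as well. The $\mathbb Z_2$ of the KS theory is a reflection combined with a change of sign of $B_2$, $F_3$ and $\cF_i$. It maps $U$ to $-U$.

Our main result is the following.

\medskip
\emph{Fix $\epsilon$, $M$, $u_0$ and the masses and fluxes of the flavors. For every real $U$ and every $h_0>0$, the system (\ref{master}) has exactly one solution which is continuous at the tip with $k(0)=0$, $p(0)>0$ and $h(0)=h_0$. It exists up to the first zero $\tm$ of $h$, which is finite if $N_f>0$. For $0<\tau<\tm$ the warp factor is strictly decreasing, and (\ref{dil}), (\ref{metric}), (\ref{fluxes}) form a supersymmetric solution of type IIB supergravity coupled to the smeared D7-branes.}

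\medskip
We prove it in three steps.

\paragraph{Near the tip.} The conditions at $\tau=0$ fix
\be
p(0)=p_0=\sqrt{u_0^2+U^2h_0}\,,\qquad v(0)=v_0=\frac{h_0}{u_0+p_0}\,,
\ee
and (\ref{master}) is equivalent to
\be
k^3=3\lambda\int_0^\tau p\,\sinh^2\tau'\,d\tau'\,,\qquad
v=v_0-\int_0^\tau\Big(\frac{\lambda Q^2\sinh^2\tau'}{k^5}+T\Big)d\tau'\,.
\label{int}
\ee
Take a continuous $v$ close to $v_0$ on a short interval, so that $p_0/2\le p\le2p_0$. The first equation defines a function $k/\tau$ which is bounded above and away from zero, and which is Lipschitz in $v$ in the sup norm. Near the tip $T=0$ and $Q=O(\tau^2)$. The second integrand is then $O(\tau)$, and so is its Lipschitz constant. On a sufficiently short interval (\ref{int}) is therefore a contraction. Its fixed point is unique and depends continuously on $U$ and $h_0$. This step also applies to $h_0=0$.

\paragraph{Continuation.} For $\tau>0$ the system is regular as long as $k>0$. While $h>0$, the function $p$ cannot vanish. For $U\neq0$ this follows from
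\be
p^2=u^2+U^2h+\frac{U^2Q^2}{k^2}\,,
\label{psq}
\ee
and for $U=0$ it follows because $p=u=0$ would give $h\le0$ in (\ref{h}). Hence $k$ increases. By (\ref{pdot}) we have $\dot p\le-a$, so $0<p\le p_0$, and $k$ and $v$ stay bounded on bounded intervals. The solution thus continues up to the first zero of $h$, and the functions $k,v$ continue slightly beyond it.

If $N_f>0$, then $a\to N_f/4\pi$ at large $\tau$ and $p$ cannot remain positive forever. Hence $\tm$ is finite. Before $\tm$ we have $e^{-2\phi}>0$, $Y>0$, $P>0$ and $P^2-U^2Q^2=k^2e^{-2\phi}>0$. Thus $\omega$ is positive and the statement of section \ref{ans} applies.

\paragraph{The warp factor.} Differentiating (\ref{h}) and using (\ref{master}) we find
\be
\dot h=-2av-2pT-\frac{2Q\dot Q}{k^2}\,,
\label{hdot}
\ee
that is,
\be
-\frac12k^2\dot h=Q\dot Q+\frac1{4\pi}\sum_iN_iE_i\,,\qquad E_i=k^2v+\frac{p\,k\,r_i^2}{k+k_i}\,.
\ee
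We show that this is positive at every $\tau>0$ where $h\ge0$ and $p>0$. At such a point $v\ge0$: for $U\ne0$ eq.\ (\ref{psq}) gives $p\ge|u|$, and for $U=0$ one uses (\ref{h}). If all $n_i\geq0$, then $Q\dot Q>0$ and we are done.

For general signs we first show that $E_i\ge|Qr_i|$. If $U\ne0$, then $U^2E_i=pk\,k_i-uk^2$, and the Cauchy-Schwarz inequality gives
\be
pk\,k_i\ \ge\ \sqrt{u^2k^2+U^2Q^2}\,\sqrt{k^2+U^2r_i^2}\ \ge\ uk^2+U^2|Qr_i|\,.
\ee
If $U=0$, then $E_i\ge Q^2/(2u)+ur_i^2/2\ge|Qr_i|$. It follows that $-\frac12k^2\dot h\ge Q\dot Q+|Q|R$, where
\be
R=\frac1{4\pi}\sum_iN_i|r_i|=\frac{\alpha'}8\sum_i|n_i|\,\frac{\cosh\tau-\cosh\tau_i}{\sinh\tau}\,\Theta(\tau-\tau_i)\,.
\ee
The derivative of the last fraction is $(\cosh\tau\cosh\tau_i-1)/\sinh^2\tau$, which is at least $\sinh\tau_i/\sinh\tau$. So $\dot R$ bounds the modulus of the source in (\ref{odd}).

Consider now a maximal interval on which $\pm Q>0$. At its left end $\pm\dot Q+R\geq0$, and inside it the derivative of $\pm\dot Q+R$ is at least $2|Q|/\sinh^2\tau$. Hence $Q\dot Q+|Q|R>0$ wherever $Q\ne0$. Finally, $Q$ can vanish at a point $\tau>0$ only if some brane with $n_i\neq0$ has $\tau_i<\tau$, and for that brane $N_iE_i>0$. This completes the proof. The argument also shows that
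\be
\dot h(\tm)<0\qquad{\rm if}\quad\tm<\tau_0\,,
\label{trans}
\ee
because in that case $p\ge u>0$ at $\tm$.

\subsection{Regularity and range of validity}
\label{reg}

The $N_i$ are locally Lipschitz for $\tau>0$. Hence $u,v,k,Q$ have locally bounded second derivatives, and the curvature is locally bounded on $0<\tau<\tm$. This includes the flavor thresholds $\tau_i$.

At the tip, \emph{the background is smooth for every $U$ if $N_f(\tau)$ coincides near $\tau=0$ with a smooth odd function.} To see this, note that $u$ is then smooth and even, and extend $v$ to negative $\tau$ as an even function. Near the tip
\be
\Big(\frac k\tau\Big)^3=3\lambda\int_0^1p(x\tau)\,\frac{\sinh^2(x\tau)}{\tau^2}\,dx\,,\qquad
\dot v=-\lambda\,\frac{Q^2\sinh^2\tau}{\tau^5}\,\Big(\frac k\tau\Big)^{-5}.
\ee
If $v$ is of class $C^j$, then $k/\tau$ is even and $C^j$, and so $v$ is $C^{j+1}$. By induction $v$, $p$, $k/\tau$, $h$ and $\phi$ are smooth and even. A smooth even function of $\tau$ is a smooth function of $\cosh\tau=|w|^2$ \cite{whitney}, and hence it is smooth on $X$. By (\ref{even}), near the tip
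\be
\omega=d\Big(\frac{pk}{\sinh\tau}\,d^c|w|^2\Big)+\frac{ak}{\sinh^2\tau}\,d|w|^2\wedge d^c|w|^2+\frac{UQ}{\sinh^2\tau}\,\big(\sinh^2\tau\,\beta\big)\,.
\ee
The three coefficients are smooth and even, and $\sinh^2\tau\,\beta$ is smooth by (\ref{forms}). Thus $\omega$ is smooth. It is nondegenerate at $\tau=0$ by the second equation in (\ref{S1}). The forms (\ref{fields}) are then smooth too. At $U=0$ the same follows from (\ref{fluxes}).

The condition on $N_f(\tau)$ holds whenever the masses stay away from the segment $[-1,1]$, since $N_f(\tau)$ then vanishes near the tip. For example, all the flavors can have the same non-real mass, however small. It also holds for the distribution of \cite{bcpr} with $0<\mu<1$, where the branes do reach the tip: in (\ref{ring}) $\gamma$ is odd and analytic in $\tau$, and $\sin\gamma-\gamma\cosh\tau=O(\tau^3)$. If instead a finite fraction of the masses lies inside the segment, then $N_f(0)\neq0$. The dilaton has a term linear in $\tau$ and the tip is singular, as in the massless solution \cite{bccnr}.

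The equations are invariant under the rescaling
\begin{gather}
(N_f,u)\to x\,(N_f,u)\,,\quad M\to yM\,,\quad n_i\to\frac yx\,n_i\,,\quad U\to\frac{x^{4/3}}y\,U\,,\nonumber\\
k\to x^{1/3}k\,,\qquad v\to y^2x^{-5/3}v\,.
\end{gather}
This multiplies $e^\phi$ by $1/x$ and $ds_6^2$ by $y/x$. With the invariant combinations fixed, and away from $\tm$, the string coupling scales as $1/N_f$ and the curvature in string units as $N_f/M$. The regime of validity is therefore $1\ll N_f\ll M$, as at $U=0$.

\section{Moving along the branch}
\label{phys}

\subsection{Which parameters to keep fixed}

Different vacua of one theory should share their UV data. We therefore hold fixed $\epsilon$, $M$, the flavor parameters and $\tau_0$. We also fix the radius $\tm$ at which the geometry ends, which in \cite{bccnr,bcpr} is tentatively associated with a duality wall. This prescription determines $h_0$:

\medskip
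\emph{For every $\tau_*\in(0,\tau_0)$ and every real $U$ there is exactly one $h_0>0$ such that $\tm=\tau_*$.}

\medskip
To prove uniqueness, compare two solutions with the same $U$ and $\hat h_0>h_0$, so that $\hat v_0>v_0$. As long as $\hat v>v$, the first equation in (\ref{int}) gives $\hat k\ge k$. The right hand side of the equation for $v$ is increasing in $k$, so $\hat v-v$ does not decrease and stays positive. Then
\be
\hat h-h=(p+\hat p)(\hat v-v)+Q^2\big(k^{-2}-\hat k^{-2}\big)>0\,,
\ee
and the two warp factors cannot have their first zero at the same $\tau_*$.

To prove existence, consider first $h_0=0$. Then $v$ and $h$ are negative at small $\tau>0$. By continuity $\tm<\tau_*$ for small $h_0$.

Next let $k_0$ be the function $k$ at $U=0$, which does not depend on $h_0$. On $[0,\tau_0]$ we have $k\geq k_0$ as long as $v\ge0$. This bounds $|\dot v|$ and $Q^2/k^2$ independently of $h_0$. Since $v_0\to\infty$ as $h_0\to\infty$, for large $h_0$ the function
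\be
h=2uv+U^2v^2-Q^2/k^2
\label{large}
\ee
is positive on $[0,\tau_*]$, so $\tm>\tau_*$.

The conditions $\tm<\tau_*$ and $\tm>\tau_*$ define disjoint nonempty sets of values of $h_0$. Both are open, the first one because of (\ref{trans}). They cannot cover $(0,\infty)$, so some $h_0$ has $\tm=\tau_*$.

The same estimates have two further consequences. First, the relative size of the $\mathbb Z_2$-odd part of the metric obeys $|UQ|/P\le|UQ|/(uk_0)$ for $\tau<\min(\tm,\tau_0)$. At large radius the bound behaves as $|U|e^{-2\tau/3}$, up to powers of $\tau$ and $u$. This is the falloff of the dimension two expectation value which parameterizes the unflavored branch \cite{dks}.

Second, if $U\neq0$ and $h_0$ is large, (\ref{large}) is positive on all of $[0,\tau_0]$. Such solutions cross $\tau_0$ with a finite dilaton, which cannot happen at $U=0$. They still end at a finite $\tm$, and we do not use them below.

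\subsection{String tension and constituent masses}

Since $h$ decreases, the tension of a fundamental string along the field theory directions is smallest at the tip. The tension of the (metastable) flux tube and the constituent mass of the $i$-th quark, defined as the energy of a radial string from the tip to $\tau_i$, are
\be
T_s=\frac1{2\pi\alpha'\sqrt{h_0}}\,,\qquad
m_{q,i}=\frac{\sqrt\lambda}{2\pi\alpha'}\int_0^{\tau_i}\frac{\sinh\tau}{k}\,d\tau\,.
\ee
\emph{If all $n_i=0$ and $\tm=\tau_*<\tau_0$ is fixed, then $T_s$ is strictly increasing in $|U|$, and every $m_{q,i}$ with $0<\tau_i<\tau_*$ is strictly decreasing.} In particular, the solution of \cite{bcpr} has the smallest string tension on its branch.

Let $\hat U^2>U^2$ and $\Delta=\hat k^3-k^3$, so that $\Delta(0)=0$ and $\dot\Delta=3\lambda(\hat p-p)\sinh^2\tau$. Suppose that $\Delta$ is not positive on all of $(0,\tau_*]$. Then it attains its minimum at a point of this interval where $\hat k\le k$. If the point is interior, then $\hat p=p$ there, and (\ref{pdot}) gives
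\be
\ddot\Delta=-3\lambda^2Q^2\sinh^4\tau\,\Big(\frac{\hat U^2}{\hat k^5}-\frac{U^2}{k^5}\Big)<0\,,
\ee
which is impossible at a minimum. If the point is $\tau_*$, then (\ref{psq}) with $h=0$ gives $\hat p>p$. Thus $\dot\Delta(\tau_*)>0$, which is impossible as well. Hence $\hat k>k$, and the statement about $m_{q,i}$ follows.

At $\tau_*$ we have $2uv+U^2v^2=Q^2/k^2$, so $\hat v(\tau_*)<v(\tau_*)$. Integrating the equation for $v$ backwards gives $\hat v<v$ everywhere. By (\ref{hdot}),
\be
h_0=2\int_0^{\tau_*}\Big(av+\frac{Q\dot Q}{k^2}\Big)d\tau\,,
\ee
and therefore $\hat h_0<h_0$.

\section{Summary and discussion}
\label{disc}

We have constructed the backreaction of smeared non-chiral D7-branes at every point of the baryonic branch of the KS model. At fixed UV data our ansatz contains exactly one solution for each real $U$. In the supergravity description the branch is therefore not lifted by unquenched flavors, which extends the probe result of \cite{dym}. The same holds in the presence of the abelian worldvolume fluxes studied in \cite{bd}. The IR regularity found in \cite{bcpr} persists for all $U$, and it does not require averaging over the phase of the mass.

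Two limitations of \cite{bcpr} remain. The branes are smeared, and the geometry ends at a finite radius. Indeed, the inequality $\dot p\le-a$ shows that no choice of $U$, masses or fluxes removes this endpoint within our ansatz. For the same reason there is no asymptotic boundary. Our identification of $U$ with the baryonic modulus rests on the unflavored limit, on its $\mathbb Z_2$ charge and on the falloff found in section \ref{phys}, and we have not computed the baryon expectation values themselves.

It would be interesting to compute them, and to study how the meson spectrum and the transitions in the static potential found in \cite{bcpr} depend on $U$. Since (\ref{S1})--(\ref{S3}) assume no symmetry, they can also be applied to other holomorphic embeddings and to localized branes.

\appendix

\section{Invariant forms and smearing}
\label{calc}

\subsection{The conifold}

Let $c=\cosh\frac\tau2$ and $s=\sinh\frac\tau2$. A point of $X$ is $w=c\,e_1+is\,e_2$, where $e_1,\dots,e_4$ is an oriented orthonormal frame of $\mathbb R^4$. Put $de_a=\theta_{ab}e_b$, so that $d\theta_{ab}=\theta_{ac}\wedge\theta_{cb}$. Then
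\begin{gather}
dw=\tfrac12\chi_0\,(s\,e_1+ic\,e_2)+\chi_3\,e_3+\chi_4\,e_4\,,\nonumber\\
\chi_0=d\tau-2i\theta_{12}\,,\qquad\chi_j=c\,\theta_{1j}+is\,\theta_{2j}\quad(j=3,4)\,.
\label{dw}
\end{gather}
The $\chi$'s span the $(1,0)$-forms, and $\Omega_0$ is a constant multiple of $\chi_0\wedge\chi_3\wedge\chi_4$. We read off $g=-2\theta_{12}$ and
\be
\sigma=\frac{2i}{\sinh\tau}(\chi_3\wedge\bar\chi_3+\chi_4\wedge\bar\chi_4)\,,\qquad
\beta=\frac2{\sinh\tau}(\chi_3\wedge\bar\chi_4-\chi_4\wedge\bar\chi_3)\,.
\ee
The stabilizer of $w$ fixes $\chi_0$ and rotates $\chi_3$ into $\chi_4$, so $\nu,\sigma,\beta$ span the invariant $(1,1)$-forms. As Hermitian matrices, $\sigma$ and $\beta$ are the same multiple of the identity and of a Pauli matrix. This gives the positivity criterion and the algebraic identities in (\ref{id1}).

The standard one-forms are $(g^1,g^2,g^3,g^4)=\sqrt2\,(\theta_{24},-\theta_{23},\theta_{13},\theta_{14})$ and $g^5=g$. With $g^{ij}=g^i\wedge g^j$ we have $\beta=\frac sc\,g^{12}+\frac cs\,g^{34}$. Define
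\be
\gamma_1=\frac sc\,g^{12}-\frac cs\,g^{34}\,,\qquad\gamma_2=g^{13}+g^{24}\,,
\ee
so that $\gamma_1+i\gamma_2=-4\chi_3\wedge\chi_4/\sinh\tau$ has type $(2,0)$. The structure equations give $dg^{34}=-dg^{12}=\frac12g\wedge\gamma_2$ and $d\gamma_2=g\wedge(g^{12}-g^{34})$. Hence
\be
d\beta=\frac{d\tau\wedge\gamma_1+g\wedge\gamma_2}{\sinh\tau}\,,\quad
d^c\beta=\frac{d\tau\wedge\gamma_2-g\wedge\gamma_1}{\sinh\tau}\,,\quad
dd^c\beta=-\frac{2\,\nu\wedge\beta}{\sinh^2\tau}\,.
\label{dbeta}
\ee
In particular $\nu\wedge d\beta=0$ and $d\tau\wedge d^c\beta=g\wedge d\beta$. The terms with $\dot Q$ therefore cancel in $dd^c(Q\beta)$, which proves (\ref{id2}).

\subsection{The brane}

Let $\ell=i\sinh\frac{\tau_m+i\xi}2$, so that $\ell^2=1-m^2$. On $\Sigma$ we write
\be
(w_1,w_2,w_3)=\ell\,x\,,\qquad x=\hat c\,\hat e_1+i\hat s\,\hat e_2\,,\qquad \hat c=\cosh\frac t2\,,\quad\hat s=\sinh\frac t2\,.
\ee
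Here $\hat e_a$ is an oriented frame of $\mathbb R^3$ with connection forms $\hat\theta_{ab}$. From $\cosh\tau=|m|^2+|\ell|^2\cosh t$ we get
\be
2|\ell|^2\hat s^2=\cosh\tau-\cosh\tau_m\,,\qquad 2|\ell|^2\hat c^2=\cosh\tau-\cos\xi\,,\qquad
\Big(\frac{d\tau}{dt}\Big)^2=N\,.
\label{ttau}
\ee
Let $\hat g=d^ct=-2\hat\theta_{12}$ and $V_3=\hat g\wedge d\hat g$. Since $g=(d\tau/dt)\,\hat g$ on $\Sigma$,
\be
g\wedge\sigma=N\,V_3\,.
\label{gs}
\ee

As in (\ref{dw}), the $(1,0)$-forms on $\Sigma$ are $\hat\chi_0=dt+i\hat g$ and $\hat\chi_3=\hat c\,\hat\theta_{13}+i\hat s\,\hat\theta_{23}$. In this basis $\nu$ and $\sigma$ are diagonal. The off-diagonal real $(1,1)$-forms are the real and imaginary parts of $\Pi=\hat\chi_0\wedge\bar{\hat\chi}_3$. They have zero wedge product with every diagonal form, and
\be
\re\Pi\wedge\im\Pi=0\,,\qquad(\im\Pi)^2=-\tfrac12\sinh t\;dt\wedge V_3\,.
\label{Pi}
\ee
The components of $dx\times d\bar x$ along $\hat e_1$ and $\hat e_2$ are $-\hat c\,\im\Pi$ and $-\hat s\,\re\Pi$. We define
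\be
\eta=-\frac{\re x\cdot(dx\times d\bar x)}{2\,|\re x|^4}=\frac{\im\Pi}{2\hat c^2}=d\Big(\frac{\hat\theta_{23}}{\hat c}\Big)\,.
\label{eta}
\ee
This is the familiar normalizable two-form of the Eguchi-Hanson space. The first expression shows that it is smooth, and that at $t=0$ it is the area form of the unit sphere, suitably oriented. The last one, valid for $t>0$, shows that it is closed.

Restricting (\ref{forms}) to $w_4=m$ we find
\be
\beta=-\frac{4|\ell|^2}{\sinh^2\tau}\,\im(\bar m\ell x)\cdot(dx\times d\bar x)
=\frac{4|\ell|^2}{\sinh^2\tau}\Big[\im(\bar m\ell)\,\hat c^2\,\im\Pi+\re(\bar m\ell)\,\hat s^2\,\re\Pi\Big].
\ee
Thus $\beta$ and $\eta$ are off-diagonal, which proves the first set of relations in (\ref{onSigma}). Using (\ref{Pi}) and $\im(\bar m\ell)=\frac12\sinh\tau_m$ we obtain
\be
\eta^2=-\frac14\,d\Big(\frac{\hat s^2}{\hat c^2}\,V_3\Big)\,,\qquad
\beta\wedge\eta=-\frac{\sinh\tau_m}{2\sinh\tau}\,d\tau\wedge V_3\,.
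\label{prod}
\ee
By (\ref{ttau}) and (\ref{gs}), the first of these is the last relation in (\ref{onSigma}).

\subsection{The averages}

The reflection $x\to-x$, with $w_4$ fixed, preserves $\Sigma$ and reverses $\eta$. Hence $\langle\delta_\Sigma\rangle$ is an even, closed, invariant $(1,1)$-current, while $\langle\delta_\Sigma\wedge\eta\rangle$ is an odd invariant $(2,2)$-current. They must have the forms $d(b_1g)$ and $b_2\,\nu\wedge\beta$, with radial functions $b_1,b_2$. Neither has a part supported at $\tau=0$, because that locus has measure zero in $\Sigma$.

On a level set of $\tau$ in $X$ one has $\int g\wedge\sigma^2=128\pi^3$. On a level set in $\Sigma$ one has $\int V_3=32\pi^2$. We pair the two currents with $\varphi(\tau)\,\nu\wedge\sigma$ and $\varphi(\tau)\beta$ respectively, where $\varphi$ is a test function. By (\ref{gs}), (\ref{prod}) and $\beta^2=-\sigma^2$,
\be
128\pi^3\,b_1=32\pi^2N\,,\qquad 128\pi^3\,b_2=32\pi^2\,\frac{\sinh\tau_m}{2\sinh\tau}\,\Theta(\tau-\tau_m)\,.
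\ee
This is (\ref{dens}).

\section{Supersymmetry and the equations of motion}
\label{susy}

Here we prove the statement of section \ref{ans}. Consider a warped metric $e^{2A}dx_{1,3}^2+ds_6^2$ with $SU(3)$ structure $(J,\Omega)$, and let $\Psi=e^{i\zeta}e^{iJ}$. In this appendix $F=F_1+F_3+F_5$ denotes the internal RR flux. We use three published results.

\begin{enumerate}
\item The background preserves four supercharges if \cite{gmpt}
\begin{gather}
d\big(e^{3A-\phi}e^{-B}\Omega\big)=0\,,\qquad d\big(e^{2A-\phi}e^{-B}\,\im\Psi\big)=0\,,\label{ps1}\\
d\big(e^{4A-\phi}e^{-B}\,\re\Psi\big)=e^{4A}e^{-B}*(F_1-F_3+F_5)\,.\label{ps2}
\end{gather}
The conventions are those of eqs.\ (1.14)--(1.17) of \cite{mpz}, whose angle $w$ is $-\zeta$.

\item A D7-brane on a divisor $\Sigma$, with $\cF$ of type $(1,1)$ and $d\cF=dB|_\Sigma$, is calibrated, and hence $\kappa$-symmetric, if the four-form part of $-e^{-\cF}\Psi|_\Sigma$ is real and positive \cite{ms}. That four-form is then the DBI volume form.

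\item For calibrated sources, localized or smeared, these conditions and the Bianchi identities imply all the equations of motion, including that of $B$ \cite{kt}. For D7-branes the Bianchi identities are
\be
d\big(e^{-B}F\big)=\sum_i\delta_{\Sigma_i}\wedge e^{\cF_i-B}\,.
\label{bianchi}
\ee
For $\cF_i=B$ they are those of \cite{bcpr}, whose density form is $-\sum_i\delta_{\Sigma_i}$.
\end{enumerate}

\subsection{The bulk conditions}

Set
\be
e^{-4A}=h\,,\quad\cos\zeta=ue^\phi\,,\quad\sin\zeta=Ue^\phi h^{1/2}\,,\quad\Omega=e^{\phi-3A}\Omega_0\,,\quad K=\frac{e^\phi\omega}U\,.
\ee
The angle $\zeta$ exists by (\ref{dil}). The second equation in (\ref{S1}) is the normalization $J^3/6=i\Omega\wedge\bar\Omega/8$. From (\ref{fields}) we have $J=\sin\zeta\,K$ and $B=\cos\zeta\,K$, so that
\be
e^{-B}\Psi=e^{i\zeta}-K+\tfrac12e^{-i\zeta}K^2+(\mbox{six-form})\,.
\label{twist}
\ee
Since $B$ has type $(1,1)$, the first equation in (\ref{ps1}) is $d\Omega_0=0$. The second is $d[U(1-K^2/2)]=0$, which is the first equation in (\ref{S1}).

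Write $*(F_1-F_3+F_5)=\tilde F_1+\tilde F_3+\tilde F_5$, where the subscript is the degree. Equation (\ref{ps2}) reads
\be
e^{-B}\tilde F=h\,d\Big[\frac1h\Big(u-\frac\omega U+\frac u2K^2\Big)\Big]\,.
\ee
We use $U^2dh=-2e^{-2\phi}d\phi-2u\,du$. We also use that $\rho=d\omega+d\phi\wedge\omega$ is primitive, which is a restatement of $d(e^{2\phi}\omega^2)=0$. In degrees one and three we find
\begin{gather}
\tilde F_1=du-\frac uh\,dh\,,\nonumber\\
\tilde F_3=B\wedge\tilde F_1-\frac hU\,d\Big(\frac\omega h\Big)=-\frac1U(\rho+d\phi\wedge\omega)-du\wedge B\,.
\end{gather}
It follows that $B\wedge\tilde F_3=\frac u{2h}\,dh\wedge J^2$. Since $K^2=J^2+B^2$, degree five gives
\be
\tilde F_5=\tfrac12\tilde F_1\wedge J^2+B\wedge\tilde F_3=\tfrac12\,du\wedge J^2\,.
\ee

Let $I$ act as $i^{p-q}$ on $(p,q)$-forms, so that $d^c=-Id$ on $(p,p)$-forms. For a one-form $\alpha$ and for the primitive form $\rho$,
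\be
*\alpha=-\tfrac12I\alpha\wedge J^2\,,\qquad *(\alpha\wedge J)=-I\alpha\wedge J\,,\qquad *\rho=I\rho\,,
\ee
and $*^2=-1$ on odd forms. In particular $*(\rho+d\phi\wedge\omega)=I\,d\omega=-d^c\omega$. Then $F_1=-*\tilde F_5$, $F_3=*\tilde F_3$ and $F_5=-*\tilde F_1$ are exactly the fluxes in (\ref{fields}).

\subsection{Calibration and Bianchi identities}

The flux $\cF_i=B-f_i/U$ has type $(1,1)$ and obeys $d\cF_i=dB$ on $\Sigma_i$. By (\ref{twist}) and (\ref{S2}), the four-form part of $-e^{-\cF_i}\Psi$ on $\Sigma_i$ is
\be
\frac1{U^2}\Big[e^\phi\omega\wedge f_i-\tfrac12e^{i\zeta}f_i^2-\tfrac12e^{-i\zeta}e^{2\phi}\omega^2\Big]
=\frac{e^{2\phi}\omega^2}{U^2}\Big[\frac{y_1+y_2}2-\cos\zeta\Big]\,.
\ee
Here $y_1,y_2>0$ are the eigenvalues of $f_i$ relative to $e^\phi\omega$, and (\ref{S2}) says that $y_1y_2=1$. The result is real. It is positive because $y_1+y_2\ge2$ and $\cos\zeta<1$. The branes are therefore calibrated.

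The formulas for the Hodge star give $B\wedge F_3=\frac u{2h}\,d^ch\wedge J^2$, so $F_5-B\wedge F_3=\frac12F_1\wedge J^2$. Therefore
\be
e^{-B}F=F_1+\frac1U\,d^c\omega+\frac12F_1\wedge K^2\,.
\ee
This is an instance of the general fact that the Hodge star can be eliminated from the supersymmetry equations \cite{toma}. As $K^2$ is closed, (\ref{bianchi}) becomes
\be
-dd^cu\wedge\Big(1+\frac{K^2}2\Big)+\frac{dd^c\omega}U=\sum_i\delta_{\Sigma_i}\wedge\Big(1-\frac{f_i}U+\frac{f_i^2}{2U^2}\Big)\,.
\ee
The two-form and four-form parts are (\ref{S3}). The six-form part follows from the two-form part and (\ref{S2}). This completes the proof.

\section{Matching with known solutions}

\paragraph{The symmetric point.} For $U=0$ and $n_i=0$ we have $p=u=e^{-\phi}$. An integration by parts in (\ref{int}) gives
\be
k^3=\frac{\epsilon^4}{128}\Big[e^{-\phi}(\sinh2\tau-2\tau)+\frac1{4\pi}\int_0^\tau(\sinh2\tau'-2\tau')\,N_f(\tau')\,d\tau'\Big]\,.
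\ee
In the notation of \cite{bcpr} this means $k=e^{G_1+G_2}$ and $\dot k=e^{2G_3}/9$, with $\epsilon=\epsilon_{UV}$. By (\ref{dbeta}), $B_2=e^\phi Q\beta$ and $F_3=d^c(Q\beta)+F_1\wedge B_2$ are the fluxes of that paper. The Einstein frame warp factor is $h_E=e^\phi h$. Equations (\ref{h}) and (\ref{hdot}) give
\be
k^2\,\dot h_E=-\frac d{d\tau}\big(e^\phi Q^2\big)\,,
\ee
which is its BPS equation for the warp factor. With the profile (\ref{ring}) we thus recover the solution of \cite{bcpr}.

\paragraph{No flavors.} For $N_f=0$ we have $\dot P=Y=\lambda\sinh^2\tau\,(P^2-U^2Q^2)/k^4$ and $d(k^4)/d\tau=4\lambda P\sinh^2\tau$. Eliminating $k$ gives
\be
\frac{\ddot P}{\dot P}+\frac{2(P\dot P+U^2Q\dot Q)}{P^2-U^2Q^2}=2\coth\tau\,.
\ee
This is the master equation of \cite{hnp}, with radial variable $\tau/2$, which governs the BGMPZ family \cite{mm,gmnp}. For $u=1$ our formulas give $e^{-4A}=U^{-2}(e^{-2\phi}-1)$ and $d(e^{2A}J)=U\,dB$. These are eqs.\ (50) and (13) of \cite{dym}, so $U$ is the usual modulus.

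\paragraph{Probe branes.} For $u=1$, inserting $f_i=U(B-\cF_i)$ in (\ref{S2}) gives
\be
\frac U2\,(J^2-\cF_i^2)+e^{2A}J\wedge\cF_i=0\,,
\ee
which is the $\kappa$-symmetry equation (17) of \cite{dym}.

\end{document}
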